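\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ra}{\rightarrow}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}

\begin{document}
\title[Bundles underlying coherent systems]{The bundles underlying stable coherent systems on elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lange and Newstead determined when the moduli space of $\alpha$-stable coherent systems $(E,V)$ on an elliptic curve is non-empty. We solve the same problem with the bundle $E$ prescribed. A Harder--Narasimhan type occurs if and only if its extreme slopes satisfy two explicit inequalities, and the corresponding stratum is then smooth and irreducible of the expected dimension. The same inequalities decide whether an individual bundle occurs, unless it has a repeated stable factor of a special kind. For an arbitrary bundle we give a finite numerical criterion and describe how the answer varies with $\alpha$.
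\end{abstract}
\maketitle

\section{Introduction}

\noindent
Let $X$ be an elliptic curve over an algebraically closed field $K$ of characteristic $0$. A \emph{coherent system of type $(n,d,k)$} on $X$ consists of a vector bundle $E$ of rank $n$ and degree $d$ together with a $k$-dimensional space $V$ of sections of $E$. Given a real number $\alpha>0$, put
$$
\mu_\alpha(E,V)=\frac{d+\alpha k}{n}.
$$
One calls $(E,V)$ \emph{$\alpha$-stable} if $\mu_\alpha(E',V')<\mu_\alpha(E,V)$ for all $(E',V')\ne(E,V)$ with $E'$ a non-zero subbundle of $E$ and $V'\subset V\cap H^0(E')$. Allowing equality defines \emph{$\alpha$-semistability}. We write $G(\alpha;n,d,k)$ for the moduli space of $\alpha$-stable systems.

The main theorem of Lange and Newstead \cite{ln} says that this space, when non-empty, is smooth and irreducible of dimension
$$
\beta(d,k)=k(d-k)+1,
$$
and lists the cases in which it is non-empty. The essential range is $n\ge2$, $0<k<d$, where the condition is $(n-k)\alpha<d$. Outside this range only stable bundles underlie $\alpha$-stable systems \cite[section 3, Corollary 4.2 and Example 6.4]{ln}.

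Here we ask which bundles $E$ occur in the essential range. Several cases have been studied. By \cite[Theorem 4.3 and proof of Theorem 5.1]{ln}, the general $E$ is polystable with distinct summands, and all such bundles occur for small $\alpha$. The case $n=2$, $k=1$ belongs to the theory of stable pairs \cite{th}. For $k=1$, the paper \cite{ln2} stratifies the small-$\alpha$ moduli space when $\gcd(n,d)=2$ and describes the flips when $n\equiv2 \bmod d$. For $k=1$, $\gcd(n-1,d)=1$ and $\alpha$ close to its upper bound, the question concerns the middle terms of extensions of a stable bundle by $\cO$. These are studied in \cite{cks} for $n=2$, and by Chirvasitu \cite{ch}, in terms of Harder--Narasimhan polygons, for $n\le d$. See also the survey \cite[section 7]{ne}. We treat all $n$, $d$, $k$ and $\alpha$.

The statement needs some notation. Let $\mu^+(E)$ and $\mu^-(E)$ be the largest and smallest slopes in the Harder--Narasimhan filtration of $E$. Each indecomposable summand of $E$ is an iterated extension of one stable bundle, which we call a \emph{stable factor} of $E$. A stable factor is \emph{repeated} if it arises from more than one summand. We denote by $G_E(\alpha;k)$ the locus in $G(\alpha;n,d,k)$ where the bundle is isomorphic to $E$. Similarly, $G_\lambda(\alpha;k)$ is the locus where it has Harder--Narasimhan type $\lambda=((n_1,d_1),\dots,(n_s,d_s))$, the slopes $d_i/n_i$ being strictly decreasing.

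\begin{main}
Suppose $n\ge2$, $0<k<d$, $\alpha>0$ and $(n-k)\alpha<d$, and put $\tau=\frac{d+\alpha k}{n}$. Let $\lambda$ be a Harder--Narasimhan type and $E$ a bundle, both of rank $n$ and degree $d$.
\begin{itemize}
\item[(i)] $G_\lambda(\alpha;k)$ is non-empty if and only if
$$
\frac{d_1}{n_1}<\tau<(1+\alpha)\frac{d_s}{n_s}.
$$
It is then smooth and irreducible of dimension
$\beta(d,k)-\sum_{i<j}(n_jd_i-n_id_j)$.
\item[(ii)] If $G_E(\alpha;k)$ is non-empty, it is smooth and irreducible of dimension $\beta(d,k)-\dim\End E$, and
\begin{equation}\label{window}
\mu^+(E)<\tau<(1+\alpha)\mu^-(E).
\end{equation}
Conversely, \eqref{window} implies non-emptiness if $E$ has no repeated stable factor, and more generally if every repeated stable factor $F$ satisfies
\begin{equation}\label{large}
(\rk F)^2\,\bigl(\tau-\mu(F)\bigr)\bigl((1+\alpha)\mu(F)-\tau\bigr)>\alpha^2 .
\end{equation}
\item[(iii)] For every $E$, non-emptiness of $G_E(\alpha;k)$ is decided by the finite numerical recursion of Theorem \ref{recursion}. The answer depends on $E$ only through the ranks and degrees of its indecomposable summands and the coincidences among their stable factors.
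\item[(iv)] Suppose $\mu^-(E)>0$. If $G_E(\alpha;k)\ne\emptyset$, then $G_E(\alpha';k)\ne\emptyset$ for all $\alpha'>\alpha$ with $(n-k)\alpha'<d$. If $k\le n$ or $E$ is semistable, then $E$ occurs for some value of the parameter if and only if some $(E,V)$ with $\dim V=k$ has only scalar endomorphisms.
\end{itemize}
\end{main}

The existence theorem of \cite{ln} in this range is the case $s=1$ of (i), and our proof does not use it. The strict inequality in \eqref{large} cannot be weakened to $\ge$. The criterion in (iii) is recursive and not in closed form; it includes the determination of the Schur roots of the subspace quivers (see Example \ref{quiver} for both points).

Section 2 contains preliminaries. In section 3 we fix $E$ and let $V$ vary. The key observation (Proposition \ref{split}) is that, for general $V$, a canonical destabilising subsystem lies on a \emph{direct summand} of $E$. The reason is that its determinant cannot vary over a rational parameter space. We prove (i) and (ii) in section 4, (iii) in section 5 and (iv) in section 6. Section 7 gives examples.

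The bilinear form used below, the idea of a recursion and the argument of section 6 are modelled on Schofield's work on general representations of quivers \cite{sc}. The extended socle is borrowed from \cite[section 1.5]{hl}. For the general theory of coherent systems we refer to \cite{kn,bgmn}.

\section{Preliminaries}

\noindent
We write $\hom$ for $\dim\Hom$. Every indecomposable bundle on $X$ is semistable, and the semistable bundles of a given slope form a category equivalent to that of torsion sheaves on $X$ (see \cite{at,tu} and \cite[Chapter 14]{po}). Thus the indecomposable bundles are the iterated extensions $F^{[u]}$ of $u\ge1$ copies of a stable bundle $F$. For fixed $F$, the maps between them are those between the $K[x]$-modules $K[x]/(x^u)$. We put $F^{[0]}=0$. The following consequences will be used, where $F\not\simeq F'$ are stable.
\begin{itemize}
\item[(A)] $\hom(F^{[u]},F^{[u']})=\min(u,u')$ and
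$$
\hom(F^{[u]},F'^{[u']})=uu'\max(0,\ \rk F\deg F'-\rk F'\deg F).
$$
\item[(B)] If $R$, $R'$ are iterated extensions of $F$, every composite $R\ra F'^{[u']}\ra R'$ is zero. Every composite $F^{[u]}\ra F^{[u']}\ra F^{[u]}$ is divisible by $x^{|u-u'|}$.
\end{itemize}
We call $E$ \emph{positive} if $\mu^-(E)>0$. In that case $H^1(E)=0$ and $h^0(E)=\deg E$.

A morphism $(E,V)\ra(E',V')$ is a map $E\ra E'$ taking $V$ into $V'$. A system is \emph{simple} if its only endomorphisms are scalars. A subsystem $(E_1,V_1)$ of $(E,V)$ is \emph{saturated} if $V_1=V\cap H^0(E_1)$; the quotient $(E/E_1,V/V_1)$ is then a coherent system.

We recall some standard facts \cite{kn,bgmn}. The $\alpha$-semistable systems of fixed $\alpha$-slope form an abelian category of finite length, whose simple objects are the $\alpha$-stable systems. Every system $S$ has a unique largest subsystem $S^+$ of maximal $\alpha$-slope. It is saturated and $\alpha$-semistable, and all subsystems of $S/S^+$ have smaller $\alpha$-slope. An $\alpha$-semistable system has no non-zero morphism to a system all of whose subsystems have smaller $\alpha$-slope. In families, $\mu_\alpha(S^+)$ is upper semicontinuous and $\alpha$-stability is open.

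Note that $(n-k)\alpha<d$ is equivalent to $\mu_\alpha(E,V)>\alpha$. This is necessary for $\alpha$-stability when $n\ge2$ and $k\ge1$, since a non-zero section spans a line subbundle of degree $\ge0$.

\begin{lemma}\label{necessary}
Let $(E,V)$ be $\alpha$-semistable of type $(n,d,k)$ and $\alpha$-slope $\tau>\alpha$. Then $E$ is positive and $\mu^+(E)\le\tau\le(1+\alpha)\mu^-(E)$. Both inequalities are strict if $(E,V)$ is $\alpha$-stable and $0<k<d$.
\end{lemma}

\begin{proof}
For the first inequality, use the subsystem $(E',0)$ with $\mu(E')=\mu^+(E)$. For the second, let $F$ be a stable quotient of $E$ of slope $\mu^-(E)$ and $V'$ the image of $V$ in $H^0(F)$. Then $\mu_\alpha(F,V')\ge\tau>\alpha$. If $\deg F\le0$, then $h^0(F)\le1$ and this is impossible. So $h^0(F)=\deg F>0$ and $(1+\alpha)\mu(F)\ge\tau$. In the $\alpha$-stable case, equality would force $k=0$ in the first inequality and $k=d$ in the second.
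\end{proof}

The \emph{extended socle} $S^\circ$ of $S$ is the largest subobject of $S^+$ all of whose Jordan--H\"older factors embed in $S^+$. We call an $\alpha$-semistable system $S$ \emph{degenerate} if there are an $\alpha$-stable system $T$ of the same $\alpha$-slope and non-zero morphisms $i:T\ra S$ and $p:S\ra T$ with $pi=0$.

\begin{lemma}\label{socle}
We have $\Hom(S^\circ,S/S^\circ)=0$. Moreover $S^\circ$ is a direct sum of $\alpha$-stable systems or is degenerate.
\end{lemma}

\begin{proof}
Let $T$ be a Jordan--H\"older factor of $S^\circ$. Then $\Hom(T,S/S^+)=0$, and $\Hom(T,S^+/S^\circ)=0$ by the maximality of $S^\circ$. This gives the first assertion. If $S^\circ$ differs from its socle, take for $T$ a stable quotient of $S^\circ$ modulo the socle. By the definition of $S^\circ$, $T$ also embeds in the socle, so $S^\circ$ is degenerate.
\end{proof}

\section{General coherent systems on a fixed bundle}

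\noindent
A \emph{pair} $v=(E,k)$ consists of a non-zero positive bundle $E$ and an integer $k$ with $0\le k\le\deg E$. Its \emph{members} are the systems $(E,V)$ with $V$ in the Grassmannian $\Gr(v)=\Gr(k,H^0(E))$. Their common $\alpha$-slope is written $\mu_\alpha(v)$. We say that $v$ is $\alpha$-(semi)stable if some member, or equivalently the general member, is. Direct sums are defined by $(E_1,k_1)\oplus(E_2,k_2)=(E_1\oplus E_2,k_1+k_2)$.

We put $W=H^0(E)/V$, so that $\Hom(V,W)$ is the tangent space of $\Gr(v)$ at $V$. When bundles and systems carry subscripts, so do $V$, $W$, $n$, $d$ and $k$. For members $S_1$, $S_2$ of pairs $v_1$, $v_2$ there is a natural map
$$
\rho:\Hom(E_1,E_2)\ra\Hom(V_1,W_2)
$$
with kernel $\Hom(S_1,S_2)$. Let $e(S_1,S_2)$ be the dimension of its cokernel. Then
\begin{equation}\label{form}
\langle v_1,v_2\rangle:=\hom(E_1,E_2)-k_1(d_2-k_2)=\hom(S_1,S_2)-e(S_1,S_2).
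\end{equation}
This number is additive in each argument and can be computed by (A).

The \emph{generic member} of $v$ is the tautological system over an algebraic closure of the function field of $\Gr(v)$. Any finite collection of its subsystems, quotients and morphisms spreads out to a family over an irreducible variety $B$ \'etale over $\Gr(v)$. We shrink $B$ so that the finitely many constructible properties under discussion are the same at all its points. Galois invariant subsystems, such as $S^+$ and $S^\circ$, spread out over an open subset of $\Gr(v)$ itself. By the Krull--Schmidt theorem, every direct summand of the bundle of the generic member is isomorphic to one defined over $K$.

\begin{lemma}\label{persist}
Let $v=(E,k)$ be a pair.
\begin{itemize}
\item[(i)] Suppose $v=v_1\oplus v_2$ and $e(S_1,S_2)=0$ for some members $S_j$ of $v_j$. Then the general member of $v$ contains a member of $v_1$.
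\item[(ii)] If one fixed member $(P,U)$ of a pair $w$ embeds in the general member of $v$, then $\langle w,v\rangle>0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Y$ be the smooth variety of $(V_1',V')\in\Gr(v_1)\times\Gr(v)$ with $V_1'\subset V'$. Consider
$$
\Hom(E_1,E_2)\times Y\ra\Gr(v),\qquad(\phi,V_1',V')\mapsto(1+\phi)V',
$$
at the point $(0,V_1,V_1\oplus V_2)$. The tangent space of $Y$ maps onto the kernel of $\Hom(V,W)\ra\Hom(V_1,W_2)$. The first factor maps onto $\Hom(V_1,W_2)$ by $\rho$. So the differential is surjective and the map is dominant.

(ii) The variety
\begin{equation}\label{Z}
Z=\{(f,V')\in\Hom(P,E)\times\Gr(v)\mid f\text{ injective},\ f(U)\subset V'\}
\end{equation}
is a Grassmannian bundle over an open subset of $\Hom(P,E)$. It is smooth of dimension $\hom(P,E)+(k-\dim U)(d-k)=\dim\Gr(v)+\langle w,v\rangle$. By hypothesis it dominates $\Gr(v)$, and the fibres have positive dimension because $f$ can be rescaled.
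\end{proof}

\begin{proposition}\label{split}
Let $S$ be the generic member of $v=(E,k)$. Let $S_1$ be a proper non-zero saturated subsystem with $E_1$ positive, and put $S_2=S/S_1$. Then
\begin{itemize}
\item[(i)] $e(S_1,S_2)=0$.
\end{itemize}
If moreover $S_1$ is Galois invariant and $\Hom(S_1,S_2)=0$, then
\begin{itemize}
\item[(ii)] the sequence $0\ra E_1\ra E\ra E_2\ra0$ splits, so that $v=v_1\oplus v_2$ with $v_j=(E_j,k_j)$ and $\langle v_1,v_2\rangle=0$;
\item[(iii)] any property of isomorphism classes which holds for the general member of $v_1$ holds for the specialisation of $S_1$ at a general point of $\Gr(v)$.
\end{itemize}
\end{proposition}

\begin{proof}
Spread $S_1$ out over $B$ and work at a closed point. The family $E_1$ defines a morphism from $B$ to a Quot scheme of $E$, with differential
$$
\delta:\Hom(V,W)\ra\Hom(E_1,E_2).
$$
Differentiating the inclusion $V_1\subset V\cap H^0(E_1)$ shows that $\rho(\delta(\xi))$ is the composite $V_1\ra V\stackrel{\xi}{\ra}W\ra W_2$. Since $H^1(E_1)=0$, the map $W\ra W_2$ is onto. Hence $\rho\delta$ is onto, which proves (i).

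Under the further hypotheses $\rho$ is injective, so $\delta$ is onto. Also we may take $B$ open in $\Gr(v)$. Then $B$ is rational, so the morphism $B\ra\Pic(X)$ given by $\det E_1$ is constant. Let $\eta\in\Ext^1(E_2,E_1)$ be the class of $E$. The deformation of the bundle $E_1$ defined by $\phi\in\Hom(E_1,E_2)$ has class $\pm\eta\phi$, and that of its determinant has class $\pm\tr(\eta\phi)\in H^1(\cO)$. It follows that
$$
\tr(\eta\phi)=0\quad\text{for all }\phi\in\Hom(E_1,E_2).
$$
As $X$ has trivial canonical bundle, this is the Serre duality pairing. So $\eta=0$, and (ii) follows using \eqref{form}.

For (iii), the property holds outside a proper closed $\Aut(E_1)$-invariant subset $D$ of $\Gr(v_1)$. The direct summands of $E$ isomorphic to $E_1$ form one $\Aut(E)$-orbit in the Quot scheme, of dimension at most $\hom(E_1,E_2)=k_1(d_2-k_2)$. For each of them, the $V$ containing a subspace belonging to $D$ depend on fewer than $k_1(d_1-k_1)+k_2(d-k)$ parameters. The total is less than $k(d-k)$.
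\end{proof}

It remains to understand the second alternative of Lemma \ref{socle}.

\begin{proposition}\label{degenerate}
Let $v=(E,k)$ be $\alpha$-semistable with $\mu_\alpha(v)>\alpha$, and suppose that its generic member is degenerate. Then there is an $\alpha$-stable system $T=(P,U)$ on $X$ of $\alpha$-slope $\mu_\alpha(v)$, with $P$ both a proper subbundle and a quotient of $E$, such that
\begin{itemize}
\item[(i)] $e(T,T)=0$;
\item[(ii)] $\End P$ has a two-sided ideal $J$ of codimension at most $1$, whose elements all factor through $E$, and for every idempotent $\pi\in J$ the bundle $\pi(P)^{\oplus2}$ is a direct summand of $E$;
\item[(iii)] $T$ embeds in the general member of $v$.
\end{itemize}
\end{proposition}

\begin{proof}
Spread out over $B$ the data $T$, $i$, $p$ in the definition of degeneracy, together with a Jordan--H\"older filtration of the generic member. We may assume that factors which are generically non-isomorphic are so at every point of $B$. Spread out also a decomposition
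$$
P=Q\oplus R_1\oplus\dots\oplus R_m .
$$
Here $Q$ is the sum of those indecomposable summands whose stable factor is a stable factor of $E$, and the $R_j$ are the remaining ones. We may take $Q$ to be a constant family. From now on we work at an arbitrary closed point $b\in B$, and put $A=\End P$.

(i) Let $\xi\in\Hom(V,W)$ be a tangent vector at $b$. In local trivialisations of the family $P$, let $\dot\imath$ and $\dot p$ be the derivatives of $i$ and $p$ along $\xi$. Since $pi=0$, the expression
$$
c(\xi)=p\,\dot\imath=-\dot p\,i
$$
is independent of the trivialisation, and so defines a linear map $c:\Hom(V,W)\ra A$. Differentiating $i(U)\subset V$ gives
\begin{equation}\label{corner}
\rho(c(\xi))=p\,\xi\,i\in\Hom(U,H^0(P)/U).
\end{equation}
The kernel of $p$ is positive by Lemma \ref{necessary}, so $H^0(E)\ra H^0(P)$ is onto. Hence the right hand side of \eqref{corner} takes all values. This proves (i). Since $\End T=K$, it also shows that $A=K+H$, where $H$ is the image of $c$.

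(ii) Consider the right ideal $I=p\Hom(P,E)$ and the left ideal $I'=\Hom(E,P)\,i$ of $A$, and put $J=I\cap I'$. We claim that $H\subset J$.

Let $q,r_1,\dots,r_m$ be the projections onto $Q,R_1,\dots,R_m$. As $Q$ is constant, $\dot\imath\, q$ and $q\dot p$ are globally defined. Therefore
$$
Hq\subset I\quad\text{and}\quad qH\subset I'.
$$
This proves the claim if $m=0$.

Suppose $m\ge1$. Let $\tilde R_j$ be the deformation of $R_j$ over $K[\epsilon]/(\epsilon^2)$ given by $\xi$, regarded as a self-extension of $R_j$ on $X$. The coefficient of $\epsilon$ in the deformation of $i$ is a map $\tilde R_j\ra E$. Its composite with $r_jp$ equals the surjection $\tilde R_j\ra R_j$ followed by $r_jc(\xi)r_j$, and it vanishes by (B). So $r_jHr_j=0$ for all $j$. Since $H$ has codimension at most $1$, we get $H=\{f\in A\mid r_1fr_1=0\}$. If $m\ge2$, this contains $r_2$, contradicting $r_2Hr_2=0$. Hence $m=1$ and $H=qA+Aq$. Now $Aq\subset Hq\subset I$ and $qA\subset qH\subset I'$. In particular $q\in I\cap I'$, so also $qA\subset I$ and $Aq\subset I'$. This proves the claim.

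Thus $A=K+J$. As $J^2\subset J$, it follows that $J$ is a two-sided ideal. Let $\pi=pf=gi$ be an idempotent of $J$ and $P'=\pi(P)$. The composite of $(i,f):P'^{\oplus2}\ra E$ and $(\pi g,\pi p):E\ra P'^{\oplus2}$ is triangular, because $pi=0$, and has identity maps on the diagonal. So $P'^{\oplus2}$ is a direct summand of $E$.

(iii) Let $\gamma$ be the morphism from $B$ to a moduli space of $\alpha$-stable systems defined by the family $T$. We must show that $\gamma$ is constant. In characteristic $0$ it is enough to show that $d\gamma=0$ at $b$.

Suppose that an irreducible variety $Y$ maps to $B$, that its image contains $b$, and that the fixed system $T_b$ is a Jordan--H\"older factor at every point of the image. Then $\gamma$ is constant on $Y$. Indeed, $Y$ is covered by the finitely many closed sets on which one of the families of factors is isomorphic to $T_b$. One of these sets is all of $Y$, and looking at $b$ we see that the family in question is $T$.

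We apply this to two smooth varieties, after pulling them back to $B$ and taking the component through the given point. The first is the variety $Z$ of \eqref{Z}, with the point $(i,V)$. The second is the Grassmannian of all $V'\subset p^{-1}(U)$, with the point $V$. We conclude that $d\gamma$ vanishes on
$$
N_1=\{\xi\mid \xi\, i|_U\in\rho(\Hom(P,E))\}\quad\text{and}\quad N_2=\{\xi\mid p\,\xi=0\}.
$$
Given any $\xi$, write $c(\xi)=pf$ and choose $\xi_1\in N_1$ with $\xi_1i|_U=\rho(f)$. By \eqref{corner}, $p(\xi-\xi_1)i=0$. So $\xi-\xi_1$ is the sum of a map vanishing on $i(U)$, which lies in $N_1$, and an element of $N_2$. Hence $d\gamma(\xi)=0$.
\end{proof}

\section{The loci $G_E(\alpha;k)$ and $G_\lambda(\alpha;k)$}

\noindent
In this section $n\ge2$, $0<k<d$ and $\tau=\frac{d+\alpha k}{n}>\alpha>0$.

\begin{theorem}\label{existence}
Let $E$ be a bundle of rank $n$ and degree $d$ satisfying \eqref{window}, all of whose repeated stable factors satisfy \eqref{large}. Then $(E,V)$ is $\alpha$-stable for a general $V$ of dimension $k$.
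\end{theorem}

\begin{proof}
For bundles $M$, $M'$ put
$$
b(M)=\frac{\tau\rk M-\deg M}{\alpha},\qquad a(M)=\deg M-b(M),
$$
$$
\varphi(M,M')=b(M)a(M')-\hom(M,M').
$$
These functions are additive on direct sums, and $b(E)=k$. We apply them only to bundles whose stable factors $F$ have slopes in $[\mu^-(E),\mu^+(E)]$. By \eqref{window}, such $F$ have $a(F)>0$ and $b(F)>0$. Condition \eqref{large} reads $a(F)b(F)>1$; call $F$ \emph{small} if it fails. Since $\alpha<\tau$, we have
$$
\rk F\deg F'-\rk F'\deg F=\frac\alpha\tau\bigl(b(F)a(F')-a(F)b(F')\bigr)<b(F)a(F').
$$
Together with (A), this gives, for non-zero $M$ and $M'$,
\begin{equation}\label{positive}
\varphi(M,M')>0\ \text{ unless $M$ and $M'$ share a small stable factor.}
\end{equation}

By \eqref{window}, $E$ is positive, so $v=(E,k)$ is a pair. Suppose that $v=v_1\oplus v_2$ with $\mu_\alpha(v_1)\ge\tau$. Then $k_1\ge b(E_1)$, and hence $d_2-k_2\ge a(E_2)$. A stable factor shared by $E_1$ and $E_2$ is repeated in $E$, so it is not small. Therefore
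\begin{equation}\label{negative}
\langle v_1,v_2\rangle\le-\varphi(E_1,E_2)<0 .
\end{equation}

Assume now that the generic member $S$ of $v$ is not $\alpha$-stable. The bundle of $S^\circ$ is positive by Lemma \ref{necessary}. If $S^\circ\ne S$, then Lemma \ref{socle} and Proposition \ref{split}(ii) contradict \eqref{negative}. So $S=S^\circ$. If $S$ were a direct sum of $\alpha$-stable systems, Proposition \ref{split}(i), applied to one summand, would again contradict \eqref{negative}. So $S$ is degenerate.

Let $T=(P,U)$ and $J$ be as in Proposition \ref{degenerate}. As $P$ is both a subbundle and a quotient of $E$, its slopes lie in the required interval. Moreover $\dim U=b(P)$. So parts (i) and (iii) of that proposition, with Lemma \ref{persist}(ii), give
\begin{equation}\label{two}
\varphi(P,P)=-1,\qquad\varphi(P,E)\le-1 .
\end{equation}

In a decomposition of $P$ into indecomposables, all the projections except at most one lie in $J$. Hence $P=P'\oplus F^{[u]}$ with $u\ge1$ and $P'^{\oplus2}$ a direct summand of $E$ (possibly $P'=0$). No stable factor of $P'$ is small, so $F$ must be small, by \eqref{positive} and \eqref{two}. Thus $F$ is not repeated in $E$, and
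$$
E\simeq P'^{\oplus2}\oplus F^{[u']}\oplus E''
$$
with $u'\ge0$ and $F$ not a stable factor of $E''$. The equation in \eqref{two} becomes
\begin{equation}\label{u}
u-1=u^2a(F)b(F)+\varphi(P',F^{[u]})+\varphi(P,P').
\end{equation}
The right hand side is positive, so $u\ge2$. The endomorphism $x$ of $F^{[u]}$ is then non-zero. Being nilpotent, it lies in $J$ and so factors through $E$. By (B), $|u-u'|\le1$; in particular $u'<2u$.

By (A), $\varphi(P',F^{[u']})=\frac{u'}{u}\varphi(P',F^{[u]})$. Using \eqref{u} we obtain
$$
\varphi(P,E)=\Bigl[\frac{u'}{u}(u-1)-\min(u,u')\Bigr]+\Bigl(2-\frac{u'}{u}\Bigr)\varphi(P,P')+\varphi(P,E'').
$$
The term in square brackets equals $-u'/u$ if $u'\le u$, and $-1/u$ if $u'=u+1$. By \eqref{positive}, the other two terms are non-negative, and they vanish only if $P'=0$ and $E''=0$ respectively. So the inequality in \eqref{two} forces $u'=u$ and $P'=E''=0$. This means that $E\simeq P$, whereas $P$ is a proper subbundle of $E$.
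\end{proof}

\begin{proof}[Proof of parts (i) and (ii) of the Theorem]
The inequalities are necessary by Lemma \ref{necessary}. The converse in (ii) is Theorem \ref{existence}. For the converse in (i), apply that theorem to $E_1\oplus\dots\oplus E_s$ with $E_i$ indecomposable of rank $n_i$ and degree $d_i$. This bundle has type $\lambda$ and no repeated stable factor.

For the remaining assertions, let $\mathcal B$ be the stack of positive bundles of rank $n$ and degree $d$. It is smooth of dimension $0$, and the spaces $H^0(E)$ form a vector bundle of rank $d$ on it. By Lemma \ref{necessary}, the stack $\mathcal G$ of $\alpha$-stable systems is open in the associated Grassmannian bundle. Moreover $\mathcal G$ is a $\mathbb G_m$-gerbe over $G(\alpha;n,d,k)$. Hence every smooth irreducible locally closed substack of $\mathcal B$ determines a locus in $G(\alpha;n,d,k)$ which is either empty, or smooth and irreducible of the same codimension. The bundles isomorphic to $E$ form such a substack, of codimension $\dim\End E$. So do the bundles of type $\lambda$, the codimension being $\sum_{i<j}(n_jd_i-n_id_j)$ \cite[section 7]{ab}.
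\end{proof}

\begin{cor}\label{semistable}
Let $h=\gcd(n,d)$. If $k(d-k)>h^2$, then every semistable bundle of rank $n$ and degree $d$ underlies a point of $G(\alpha;n,d,k)$.
\end{cor}

\begin{proof}
For a semistable bundle, \eqref{window} amounts to $0<k<d$. Its stable factors have $b(F)=k/h$ and $a(F)=(d-k)/h$.
\end{proof}

\section{A criterion for arbitrary bundles}

\noindent
Fix $\alpha>0$. For a pair $v$ with general member $S$, put
$$
m_\alpha(v)=\max\{\alpha,\ \mu_\alpha(S^+)\}.
$$
A pair with $\mu_\alpha(v)>\alpha$ is $\alpha$-semistable exactly when $m_\alpha(v)=\mu_\alpha(v)$. Under the hypotheses of the Theorem, $G_E(\alpha;k)$ is non-empty exactly when $E$ is positive and $(E,k)$ is $\alpha$-stable. The next result decides this by induction on the rank.

\begin{theorem}\label{recursion}
Let $v$ be a pair.
\begin{itemize}
\item[(i)] $m_\alpha(v)$ is the largest of $\alpha$, $\mu_\alpha(v)$ and the numbers $\mu_\alpha(v_1)$, where $v=v_1\oplus v_2$ runs over the decompositions with
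$$
\langle v_1,v_2\rangle=0\quad\text{and}\quad\mu_\alpha(v_1)=m_\alpha(v_1)>m_\alpha(v_2).
$$
\item[(ii)] Suppose that $v$ is $\alpha$-semistable and $\mu_\alpha(v)>\alpha$. Then $v$ fails to be $\alpha$-stable if and only if there is an $\alpha$-stable pair $w$, of smaller rank and the same $\alpha$-slope, such that
\begin{itemize}
\item[(a)] $\langle w,v\rangle>0$, or
\item[(b)] $v=w\oplus w'$ with $w'$ $\alpha$-semistable and $\langle w,w'\rangle\ge0$.
\end{itemize}
\end{itemize}
\end{theorem}

\begin{proof}
Let $S$ be the generic member of $v$.

(i) For a decomposition as in the statement, general members $S_j$ of $v_j$ satisfy $\Hom(S_1,S_2)=0$. So $e(S_1,S_2)=0$ by \eqref{form}, and Lemma \ref{persist}(i) gives $m_\alpha(v)\ge\mu_\alpha(v_1)$.

Conversely, suppose that $m_\alpha(v)$ exceeds both $\alpha$ and $\mu_\alpha(v)$. Then $S^+\ne S$, and its bundle is positive by Lemma \ref{necessary}. Proposition \ref{split}(ii), applied to $S^+$, gives $v=v_1\oplus v_2$ with $\langle v_1,v_2\rangle=0$ and $\mu_\alpha(v_1)=m_\alpha(v)$. The pair $v_1$ has an $\alpha$-semistable member, and $v_2$ has a member all of whose subsystems have $\alpha$-slope less than $\mu_\alpha(v_1)$. By semicontinuity, $\mu_\alpha(v_1)=m_\alpha(v_1)>m_\alpha(v_2)$.

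(ii) If (a) holds, an $\alpha$-stable member of $w$ has a non-zero morphism to every member of $v$, by \eqref{form}. So $v$ is not $\alpha$-stable.

If (b) holds and (a) does not, then $\langle w,w\rangle\le0$. Writing $P$ for the bundle of $w$, this says that $\dim\End P\le\dim\Gr(w)$. Since scalars act trivially, no orbit of $\Aut P$ on $\Gr(w)$ is dense. Given an $\alpha$-semistable member $S'$ of $w'$, we can therefore choose an $\alpha$-stable member $T$ of $w$ which is not a Jordan--H\"older factor of $S'$. Then $\Hom(T,S')=0$, and so $e(T,S')=0$. By Lemma \ref{persist}(i), $v$ is not $\alpha$-stable.

Conversely, suppose that $S$ is not $\alpha$-stable. By Lemma \ref{socle} and Proposition \ref{split}(ii), $S^\circ$ belongs to a pair $v_1$ which is a direct summand of $v$, possibly $v$ itself. If $S^\circ$ is a direct sum of $\alpha$-stable systems, let $T$ be one of them. Its bundle is a direct summand of $E$, the quotient $S/T$ is $\alpha$-semistable, and $e(T,S/T)=0$ by Proposition \ref{split}(i). This gives (b).

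Otherwise $S^\circ$ is degenerate. Degeneracy is a constructible condition, so by Proposition \ref{split}(iii) the generic member of $v_1$ is degenerate. Proposition \ref{degenerate} provides a fixed $\alpha$-stable system $T$ which embeds in the general member of $v_1$. By Proposition \ref{split}(iii) again, $T$ embeds in the general member of $v$. Now (a) follows from Lemma \ref{persist}(ii).
\end{proof}

\begin{proof}[Proof of part (iii) of the Theorem]
A permutation of the isomorphism classes of stable bundles which preserves rank and degree acts on the isomorphism classes of all bundles. By (A), it preserves the form \eqref{form}. Theorem \ref{recursion} and induction on the rank show that it preserves $m_\alpha$, and also the $\alpha$-stability of pairs of $\alpha$-slope greater than $\alpha$. So the answer depends only on the stated data.

The recursion is finite. Indeed, $v$ has finitely many decompositions up to isomorphism. In (a), the bundle of $w$ is positive of bounded rank and degree, so there are finitely many possibilities up to permutations fixing the stable factors of $E$.
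\end{proof}

\section{Variation with $\alpha$}

\noindent
Let $E$ be positive of rank $n\ge2$ and degree $d$, and let $0<k<d$. Put
$$
I=\{\alpha>0\mid(n-k)\alpha<d\},\qquad I(E,k)=\{\alpha\in I\mid G_E(\alpha;k)\ne\emptyset\}.
$$
The following theorem contains part (iv) of the Theorem.

\begin{theorem}\label{variation}
The set $I(E,k)$ is either empty or equal to $\{\alpha\in I\mid\alpha>\alpha_0\}$ for some $\alpha_0\ge0$. If $k\le n$ or $E$ is semistable, it is non-empty if and only if $(E,k)$ has a simple member. If $E$ is semistable, it is either empty or equal to $I$.
\end{theorem}

\begin{proof}
Since $\alpha$-stable systems are simple, we may suppose that $v=(E,k)$ has a simple member. By semicontinuity, the generic member $S$ is then simple.

Let $\alpha\in I\setminus I(E,k)$. A simple system is neither decomposable nor degenerate, so $S_1=S^\circ$ is a proper subsystem by Lemma \ref{socle}. Put $S_2=S/S_1$. Proposition \ref{split}(ii) gives $v=v_1\oplus v_2$ with $\langle v_1,v_2\rangle=0$ and $\mu_\alpha(v_1)\ge\mu_\alpha(v)$.

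Simplicity implies that $\Hom(S_2,S_1)=0$. It also implies that $e(S_2,S_1)>0$. Indeed, a splitting $E=E_1\oplus E_2$ describes $V$ by means of a linear map $V_2\ra W_1$, and changing the splitting by $\psi\in\Hom(E_2,E_1)$ changes this map by $\pm\rho(\psi)$. If $\rho$ were onto, we could make the map zero and $S$ would decompose. Hence $c=-\langle v_2,v_1\rangle\ge1$.

Put $\Delta=nd_1-n_1d$. By Riemann--Roch and Serre duality, $\hom(E_1,E_2)-\hom(E_2,E_1)=-\Delta$. So
$$
c=\langle v_1,v_2\rangle-\langle v_2,v_1\rangle=-\Delta-(k_1d-kd_1).
$$
It follows that, for every real $t$,
\begin{equation}\label{linear}
n\,n_1d\,\bigl(\mu_t(v_1)-\mu_t(v)\bigr)=\Delta\bigl(d-(n-k)t\bigr)-nct .
\end{equation}
This is non-negative at $t=\alpha$, so $\Delta>0$. In particular $E$ is not semistable, which proves the assertions about semistable bundles.

The linear function \eqref{linear} is now positive at $t=0$, and hence on $[0,\alpha)$. So no $t\le\alpha$ belongs to $I(E,k)$. As stability of a given system is an open condition on the parameter, the first assertion follows.

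Finally, $\Delta<nd$ and $c\ge1$, so \eqref{linear} gives $d\bigl(d-(n-k)\alpha\bigr)>\alpha$. If $k\le n$, this fails for $\alpha$ close to $\sup I$. Such $\alpha$ therefore lie in $I(E,k)$.
\end{proof}

\section{Examples}

\begin{ex}
Suppose that $E$ has no repeated stable factor. Solving \eqref{window} for $\alpha$, we find that $I(E,k)$ is empty if $n\mu^-(E)\le k$. Otherwise it consists of the $\alpha\in I$ with
$$
\alpha>\max\left\{\frac{n\mu^+(E)-d}{k},\ \frac{d-n\mu^-(E)}{n\mu^-(E)-k}\right\}.
$$
For instance, take $(n,d,k)=(3r+1,3,2)$ and $\lambda=((r,1),(2r+1,2))$. Both fractions equal $\frac1{2r}$, and $G_\lambda(\alpha;2)$ has codimension $1$. This agrees with the critical value and the flip locus found in \cite[Example 6.6]{ln}.
\end{ex}

\begin{ex}\label{quiver}
Let $E=F_1^{\oplus m_1}\oplus\dots\oplus F_r^{\oplus m_r}$, where the $F_j$ are distinct stable bundles of the same rank and the same degree $\ell>0$. Consider the quiver with vertices $0,1,\dots,r$ and $\ell$ arrows from $0$ to each other vertex. An inclusion $V\subset\bigoplus_j K^{m_j}\otimes H^0(F_j)$ is a representation of this quiver of dimension vector $(k,m_1,\dots,m_r)$, with the same endomorphisms as $(E,V)$. For $0<k<d$ the general representation arises in this way.

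By Theorem \ref{variation}, $I(E,k)=I$ if this vector is a Schur root, that is, if some representation has only scalar endomorphisms. Otherwise $I(E,k)=\emptyset$. For $\ell=1$ we obtain, up to duality, the subspace quivers.

As a special case, let $E=L^{\oplus2}$ with $L$ a line bundle of degree $2$, and let $k=2$. A general pencil of $2\times2$ matrices can be diagonalised, so $I(E,2)=\emptyset$. Here \eqref{window} holds and the two sides of \eqref{large} are equal. So the inequalities in \eqref{large} and in Corollary \ref{semistable} must be strict.
\end{ex}

\begin{ex}
A repeated factor can also raise the lower bound for $\alpha$. Let $L$ and $M$ be line bundles of degrees $3$ and $2$, and take $E=L^{\oplus6}\oplus M$ and $k=3$. Then $I=(0,5)$, and \eqref{window} holds for $\alpha>\frac6{11}$. The bundle $L$ satisfies \eqref{large} at $\alpha=4$, so $I(E,3)\ne\emptyset$.

On the other hand, every $V$ contains a non-zero section of $L^{\oplus6}$. Since $h^0(L)=3$, this section lies in a summand isomorphic to $L^{\oplus3}$. The resulting subsystem has type $(3,9,1)$ and violates $\alpha$-stability for all $\alpha\le\frac32$. Hence $\alpha_0\ge\frac32>\frac6{11}$.
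\end{ex}

\begin{thebibliography}{99}

\bibitem{at} M. F. Atiyah: \emph{Vector bundles over an elliptic curve}. Proc. London Math. Soc. 7 (1957), 414--452.

\bibitem{ab} M. F. Atiyah and R. Bott: \emph{The Yang--Mills equations over Riemann surfaces}. Philos. Trans. Roy. Soc. London Ser. A 308 (1983), 523--615.

\bibitem{bgmn} S. B. Bradlow, O. Garc\'{\i}a-Prada, V. Mu\~noz and P. E. Newstead: \emph{Coherent systems and Brill--Noether theory}. Internat. J. Math. 14 (2003), 683--733.

\bibitem{ch} A. Chirvasitu: \emph{Symplectic leaves in projective spaces of bundle extensions}. arXiv:2401.01252.

\bibitem{cks} A. Chirvasitu, R. Kanda and S. P. Smith: \emph{The symplectic leaves for the elliptic Poisson bracket on projective space defined by Feigin--Odesskii and Polishchuk}. arXiv:2210.13042.

\bibitem{hl} D. Huybrechts and M. Lehn: \emph{The geometry of moduli spaces of sheaves}. Second edition, Cambridge University Press, 2010.

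\bibitem{kn} A. D. King and P. E. Newstead: \emph{Moduli of Brill--Noether pairs on algebraic curves}. Internat. J. Math. 6 (1995), 733--748.

\bibitem{ln} H. Lange and P. E. Newstead: \emph{Coherent systems on elliptic curves}. Internat. J. Math. 16 (2005), 787--805.

\bibitem{ln2} H. Lange and P. E. Newstead: \emph{Hodge polynomials and birational types of moduli spaces of coherent systems on elliptic curves}. Manuscripta Math. 130 (2009), 1--19.

\bibitem{ne} P. E. Newstead: \emph{Higher rank Brill--Noether theory and coherent systems: open questions}. arXiv:2108.08169.

\bibitem{po} A. Polishchuk: \emph{Abelian varieties, theta functions and the Fourier transform}. Cambridge University Press, 2003.

\bibitem{sc} A. Schofield: \emph{General representations of quivers}. Proc. London Math. Soc. 65 (1992), 46--64.

\bibitem{th} M. Thaddeus: \emph{Stable pairs, linear systems and the Verlinde formula}. Invent. Math. 117 (1994), 317--353.

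\bibitem{tu} L. W. Tu: \emph{Semistable bundles over an elliptic curve}. Adv. Math. 98 (1993), 1--26.

\end{thebibliography}
\end{document}
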